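\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Cheeger constants on symmetric graphs by counting]
{Cheeger constants on symmetric graphs by counting translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Wang showed that the Cheeger constants of a weighted graph do not
change when the graph is divided by a group of automorphisms with finite
orbits. Their proof rests on the simplicity of the first eigenvalue of the
Dirichlet $p$-Laplacian and on the limit $p\to1$. We prove the theorem by one
count over the translates of a finite set. Independently, we obtain their sign
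characterizations of first and maximum eigenfunctions by subtracting two
eigenvalue equations at one vertex.
\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric constants have been used to bound eigenvalues since the work of
Cheeger \cite{Cheeger} on manifolds, and of Dodziuk \cite{Dodziuk} and
Alon--Milman \cite{AM} on graphs. Corresponding bounds hold for the discrete
$p$-Laplacian \cite{Amghibech,KM}, and at $p=1$ they become identities
\cite{HB,Chang}. Hua and Wang \cite{HW} used this link in the opposite
direction: from properties of $p$-eigenfunctions they deduced that a symmetric
graph and its quotient have the same Cheeger constants. The purpose of this
paper is a direct proof of that main result, Theorem~\ref{t:main} below. We
also give short proofs of the three other theorems in the introduction of
\cite{HW}.

Let $G=(V,E,\nu,\mu)$ be a weighted graph: $(V,E)$ is simple, undirected and
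locally finite, each vertex has a weight $\nu_x>0$, and each edge has a weight
$\mu_{xy}=\mu_{yx}>0$. We put $\mu_{xy}=0$ for non-adjacent $x,y$. Functions
on $\Omega\subset V$ are always extended by zero. For $1<p<\infty$ let
$\varphi(t)=\operatorname{sgn}(t)|t|^{p-1}$. A function $f\not\equiv0$ on a
finite set $\Omega$ is an eigenfunction of the Dirichlet $p$-Laplacian, with
eigenvalue $\lambda$, if
\[
\sum_{y\in V}\mu_{xy}\,\varphi\big(f(x)-f(y)\big)=\lambda\nu_x\varphi(f(x)),
\qquad x\in\Omega .
\]
It is a \emph{first} or a \emph{maximum} eigenfunction if $\lambda$ is the
smallest or the largest eigenvalue, respectively. We call $\Omega$ connected or
bipartite if the subgraph it induces is so.

\begin{thm}[{\cite[Theorem 1.1]{HW}}]\label{t:first}
Let $\Omega$ be finite and connected. The first eigenfunctions on $\Omega$ are
exactly the eigenfunctions that are everywhere positive or everywhere negative.
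Any two of them are proportional.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{HW}}]\label{t:max}
Let $\Omega$ be finite, connected and bipartite. The maximum eigenfunctions on
$\Omega$ are exactly the eigenfunctions $f$ with $f(x)f(y)<0$ for all adjacent
$x,y\in\Omega$. Any two of them are proportional.
\end{thm}

These results were extended to operators with potentials by
Deidda--Putti--Tudisco \cite{DPT}, who treat the first eigenvalue with a
Picone-type inequality; see also Fischer \cite{Fischer}. Ge--Liu--Zhang
\cite{GLZ} treated the maximum eigenvalue of antibalanced signed graphs by a
nodal domain estimate. Our proof uses only that $\varphi$ is odd, homogeneous
and strictly increasing, together with a Lagrange multiplier for existence. It
scales one eigenfunction until it touches another. This device is classical in
Perron--Frobenius theory and for elliptic operators \cite{BNV}. Ge--Qin
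\cite[\S4]{GQ} apply it to the signless $p$-Laplacian, taking the theorem of
\cite{GLZ} as an input.

We turn to Cheeger constants. For a finite set $U\subset V$, let $\partial U$
be the set of edges with exactly one endpoint in $U$. Write $|U|$ and
$|\partial U|$ for the $\nu$-measure of $U$ and the $\mu$-measure of
$\partial U$. For any nonempty $\Omega\subset V$ put
\[
h(\Omega)=\inf\Big\{\frac{|\partial U|}{|U|}:\ U\subset\Omega
\text{ finite and nonempty}\Big\}.
\]
A set attaining the infimum is a \emph{Cheeger cut}. The Cheeger constant of
$G$ and, for infinite $G$, the Cheeger constant at infinity are
\[
h(G)=h(V),\qquad h_\infty(G)=\sup_{K\text{ finite}}h(V\setminus K).
\]
Automorphisms of $G$ are required to preserve both weights. A group
\emph{acts finitely} if all its orbits are finite. The quotient $G/\Gamma$ is
obtained by contracting each orbit to a vertex, adding up the weights and
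discarding loops. The analogous notions for a subset $\Omega$, namely
$D$-automorphisms and $\Omega/\Gamma$, are recalled in \S\ref{s:pre}.

\begin{thm}[{\cite[Theorems 1.3 and 5.1]{HW}}]\label{t:main}
If a subgroup $\Gamma\le\Aut(G)$ acts finitely, then
\[
h(G)=h(G/\Gamma),\qquad h_\infty(G)=h_\infty(G/\Gamma),
\]
the latter for infinite $G$. Moreover, $h(\Omega)=h(\Omega/\Gamma)$ for every
nonempty $\Omega\subset V$ and every group $\Gamma$ of $D$-automorphisms of
$\Omega$ that acts finitely.
\end{thm}

In \cite{HW} the set $\Omega$ is finite and connected. The proof there combines
Theorem~\ref{t:first} on both graphs, the limit $p\to1$, the identification of
$h(\Omega)$ with the first eigenvalue of the $1$-Laplacian, and the
construction of a connected invariant exhaustion. We need none of these steps.
Given any finite set $U$, we consider the vertices covered by at least $k$
translates of $U$. A count shows that, for some $k$, they form an invariant set
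whose isoperimetric ratio is at most that of $U$.

\begin{rem}
We know of no other proof of Theorem~\ref{t:main} in print, but two standard
principles lie close to ours and could also be used.
\begin{enumerate}
\item Averaging a minimizer of an invariant convex functional gives an
invariant minimizer, see e.g.\ \cite{Stylianou}. By the coarea formula, the
nonempty level sets of a nonnegative first eigenfunction of the $1$-Laplacian
are Cheeger cuts \cite{GHJ}.
\item The boundary measure is submodular, so a union of Cheeger cuts is a
Cheeger cut; see \cite{FPSS} for a general setting, and \cite{BL} for
submodular functions under group actions.
\end{enumerate}
Both routes first produce a minimizer on a finite set and then invoke a result
on the structure of minimizers. Our count is the combinatorial core they share:
it is the familiar replacement of a family of sets by a nested family,
cf.\ \cite{Lovasz}. Applied directly to the translates of an arbitrary set, it
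needs no minimizer and no auxiliary result.
\end{rem}

Finally, a connected graph $G$ is \emph{spherically symmetric} about $x_0$ if
the automorphisms fixing $x_0$ act transitively on each sphere
$S_r=\{x:d(x,x_0)=r\}$, where $d$ is the combinatorial distance. Let
$B_r=S_0\cup\dots\cup S_r$ and $A_{r,R}=B_R\setminus B_r$. These sets and their
boundaries have the same measures as their images in the quotient, which is a
weighted half-line when $G$ is infinite.

\begin{thm}[{\cite[Theorem 1.4]{HW}}]\label{t:sph}
For an infinite spherically symmetric graph,
\[
h(G)=\inf_{r\ge0}\frac{|\partial B_r|}{|B_r|},\qquad
h_\infty(G)=\liminf_{r\to\infty}\,\inf_{R>r}
\frac{|\partial A_{r,R}|}{|A_{r,R}|}.
\]
If $V$ has infinite $\nu$-measure, then also
$h_\infty(G)=\liminf_{r\to\infty}|\partial B_r|/|B_r|$.
\end{thm}

The definitions are completed in \S\ref{s:pre}. Theorems~\ref{t:first} and
\ref{t:max} are proved in \S\ref{s:eig}. The main theorem is proved in
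\S\ref{s:main}, which does not depend on \S\ref{s:eig}, and
Theorem~\ref{t:sph} is deduced in \S\ref{s:sph}. No proof relies on a cited
result.

\section{Preliminary}\label{s:pre}

A \emph{$D$-automorphism} of $\Omega\subset V$ is a bijection
$g:\Omega\to\Omega$ that preserves $\nu_x$ and $\mu_{xy}$ for $x,y\in\Omega$,
as well as the boundary weight $b(x)=\sum_{y\notin\Omega}\mu_{xy}$. An
automorphism of $G$ that maps $\Omega$ onto itself is an example. For finite
$U\subset\Omega$ we have
$|\partial U|=\sum_{x\in U}\big(b(x)+\sum_{y\in\Omega\setminus U}\mu_{xy}\big)$,
and therefore
\begin{equation}\label{e:inv}
|gU|=|U|,\qquad |\partial(gU)|=|\partial U|.
\end{equation}

Let $\Gamma$ be a group of $D$-automorphisms of $\Omega$ that acts finitely.
Contract each orbit in $\Omega$ to a vertex, add up the weights and discard
loops. We write $\Omega/\Gamma$ for the set of orbits, viewed in the resulting
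graph. Finite subsets of $\Omega/\Gamma$ correspond to finite
$\Gamma$-invariant subsets $W\subset\Omega$, and the contraction changes
neither $|W|$ nor $|\partial W|$. Thus
\begin{equation}\label{e:quot}
h(\Omega/\Gamma)=\inf\Big\{\frac{|\partial W|}{|W|}:\ W\subset\Omega
\text{ finite, nonempty and invariant}\Big\}.
\end{equation}
If $\Gamma\le\Aut(G)$ acts finitely and $\Omega$ is invariant, then for the
same reason \eqref{e:quot} is also the Cheeger constant of $\Omega/\Gamma$ as a
subset of $G/\Gamma$.

Since $h(\Omega)$ decreases as $\Omega$ grows, every increasing exhaustion
$\{\Omega_i\}$ of $V$ by finite sets satisfies
\[
h(G)=\lim_{i\to\infty}h(\Omega_i),\qquad
h_\infty(G)=\lim_{i\to\infty}\lim_{j\to\infty}h(\Omega_j\setminus\Omega_i).
\]
These are the definitions used in \cite{HW}. (In Definition 5.3 of the 2018
version, the last $h$ is misprinted as the first eigenvalue $\lambda_{1,p}$.
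Remark~\ref{r:p} covers that reading too.)

\section{First and maximum eigenfunctions of Dirichlet $p$-Laplacians}
\label{s:eig}

Let $\Omega$ be finite and connected, and fix $\sigma\in\{1,-1\}$. We call
$u\not\equiv0$ a \emph{$\sigma$-eigenfunction} with eigenvalue $\lambda$ if
\begin{equation}\label{e:eig}
\sum_{y\in V}\mu_{xy}\,\varphi\big(u(x)-\sigma u(y)\big)
=\lambda\nu_x\varphi(u(x)),\qquad x\in\Omega .
\end{equation}
The case $\sigma=1$ is the Dirichlet $p$-Laplacian, and $\sigma=-1$ is its
signless version. Multiplying $u$ by a nonzero constant preserves
\eqref{e:eig}. The first lemma is the usual existence argument.

\begin{lemma}\label{l:pos}
Some $\sigma$-eigenfunction is positive on $\Omega$.
\end{lemma}

\begin{proof}
Minimize $\sigma\sum_{\{x,y\}\in E}\mu_{xy}|u(x)-\sigma u(y)|^p$ over the
functions on $\Omega$ with $\sum_x\nu_x|u(x)|^p=1$. Replacing $u$ by $|u|$ does
not increase this quantity, so there is a minimizer $u\ge0$. It satisfies
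\eqref{e:eig} by the Lagrange multiplier rule. If $u(x)=0$ for some
$x\in\Omega$, then \eqref{e:eig} gives $\sum_y\mu_{xy}\varphi(u(y))=0$, so $u$
vanishes at every neighbour of $x$. By connectedness $u\equiv0$, which is
excluded.
\end{proof}

\begin{lemma}\label{l:touch}
Let $u$ and $f$ be $\sigma$-eigenfunctions with eigenvalues $\lambda$ and
$\kappa$, and let $u>0$ on $\Omega$. Then $\sigma\kappa\ge\sigma\lambda$, with
equality only if $f$ is a multiple of $u$.
\end{lemma}

\begin{proof}
Multiply $f$ by a nonzero constant so that $\max_\Omega f/u=1$. Then $f\le u$
on $V$. At any $x\in\Omega$ with $f(x)=u(x)$, subtracting the two equations
gives
\[
\sigma(\kappa-\lambda)\nu_x\varphi(u(x))
=\sum_{y\sim x}\mu_{xy}\,\sigma
\Big[\varphi\big(u(x)-\sigma f(y)\big)-\varphi\big(u(x)-\sigma u(y)\big)\Big].
\]
The function $t\mapsto\sigma\varphi(u(x)-\sigma t)$ is strictly decreasing.
So each summand is nonnegative, and it vanishes only if $f(y)=u(y)$. Hence
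$\sigma\kappa\ge\sigma\lambda$. If $\kappa=\lambda$, the equality $f=u$ passes
from $x$ to all its neighbours, and thus to all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:first} and \ref{t:max}]
By Lemma~\ref{l:touch}, a $\sigma$-eigenfunction of constant strict sign
belongs to the smallest eigenvalue if $\sigma=1$, and to the largest if
$\sigma=-1$. Moreover, every $\sigma$-eigenfunction for that eigenvalue is a
multiple of it. Such a function exists by Lemma~\ref{l:pos}. For $\sigma=1$
this is Theorem~\ref{t:first}.

Now let $\Omega$ be bipartite, and let $\varepsilon$ equal $1$ on one part and
$-1$ on the other. Given $f$, put $u=\varepsilon f$. For $x\in\Omega$ and
$y\sim x$, including $y\notin\Omega$, we have
$u(x)+u(y)=\varepsilon(x)(f(x)-f(y))$. As $\varphi$ is odd, $f$ solves
\eqref{e:eig} with $\sigma=1$ if and only if $u$ solves it with $\sigma=-1$ and
the same $\lambda$. By connectedness, a nonzero $f$ satisfies $f(x)f(y)<0$ on
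all edges within $\Omega$ if and only if $u$ has constant strict sign. So the
case $\sigma=-1$ is Theorem~\ref{t:max}.
\end{proof}

\section{Cheeger constants on symmetric graphs}\label{s:main}

Let $\Omega\subset V$ be any nonempty set, and let $\Gamma$ be a group of
$D$-automorphisms of $\Omega$ that acts finitely.

\begin{lemma}\label{l:count}
For every finite nonempty $U\subset\Omega$ there is a finite nonempty invariant
$W\subset\Omega$ with $|\partial W|/|W|\le|\partial U|/|U|$.
\end{lemma}

\begin{proof}
The translates $gU$, $g\in\Gamma$, lie in the finite set $\Gamma U$. List the
distinct ones as $U_1,\dots,U_n$. For $x\in V$ let $N(x)$ be the number of them
that contain $x$, and put
\[
W_k=\{x\in V: N(x)\ge k\},\qquad 1\le k\le n .
\]
Since $\Gamma$ permutes the $U_i$, each $W_k$ is an invariant subset of
$\Gamma U$.

A vertex $x$ lies in $N(x)$ of the sets $W_k$ and in $N(x)$ of the sets $U_i$.
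An edge $\{x,y\}$ with $N(x)\ge N(y)$ lies in exactly $N(x)-N(y)$ of the sets
$\partial W_k$. It lies in at least $N(x)-N(y)$ of the sets $\partial U_i$,
because at most $N(y)$ of the $N(x)$ translates containing $x$ also contain
$y$. Summing with the weights and using \eqref{e:inv}, we get
\begin{equation}\label{e:count}
\sum_{k=1}^n|W_k|=n|U|,\qquad \sum_{k=1}^n|\partial W_k|\le n|\partial U| .
\end{equation}
Hence some nonempty $W_k$ satisfies
$|\partial W_k|/|W_k|\le|\partial U|/|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:quot} we have $h(\Omega)\le h(\Omega/\Gamma)$, and
Lemma~\ref{l:count} gives the reverse inequality. For $\Gamma\le\Aut(G)$,
taking $\Omega=V$ yields $h(G)=h(G/\Gamma)$. Every finite set lies in a finite
invariant set $K$, and these $K$ correspond to the finite vertex sets of
$G/\Gamma$. Taking $\Omega=V\setminus K$ and the supremum over such $K$ yields
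$h_\infty(G)=h_\infty(G/\Gamma)$.
\end{proof}

\begin{rem}
If $U$ is a Cheeger cut of $\Omega$, then \eqref{e:count} forces every nonempty
$W_k$ to be one. In particular, the union $W_1=\Gamma U$ of all orbits that
meet a Cheeger cut is again a Cheeger cut.
\end{rem}

\begin{rem}\label{r:p}
For $p\ge1$ let $E_p(f)=\sum_{\{x,y\}\in E}\mu_{xy}|f(x)-f(y)|^p$ and
$\|f\|_p^p=\sum_x\nu_x|f(x)|^p$. Let $\lambda_{1,p}(\Omega)$ be the infimum of
$E_p(f)/\|f\|_p^p$ over finitely supported $f\not\equiv0$ on $\Omega$. The
equality $\lambda_{1,p}(\Omega)=\lambda_{1,p}(\Omega/\Gamma)$ of
\cite[Lemma 5.1]{HW} also follows from translates, for arbitrary $\Omega$.
Indeed, $\lambda_{1,p}(\Omega/\Gamma)$ is the same infimum over invariant
functions. If $f_1,\dots,f_n$ are the distinct translates of $f$, then
$F=(\sum_i|f_i|^p)^{1/p}$ is invariant and $\|F\|_p^p=n\|f\|_p^p$. The triangle
inequality in $\ell^p$, applied on each edge, gives $E_p(F)\le nE_p(f)$. The
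same argument as for $h_\infty$ then shows that
$\sup_K\lambda_{1,p}(V\setminus K)$ is unchanged in $G/\Gamma$. This
$\ell^p$-sum is the one used for uniqueness in \cite{BK} and \cite{HW}.
\end{rem}

\section{Cheeger constants on spherically symmetric graphs}\label{s:sph}

The passage from unions of spheres to balls and annuli follows
\cite[\S6]{HW}.

\begin{proof}[Proof of Theorem~\ref{t:sph}]
The orbits of the stabilizer of $x_0$ are the spheres, which are finite. By
Lemma~\ref{l:count}, both $h(V)$ and $h(V\setminus B_l)$ can be computed over
finite unions $W$ of spheres. Let $S_R$ be the outermost sphere of $W$. Then
$W\subset B_R$ and $\partial B_R\subset\partial W$, which gives the formula for
$h(G)$. If $W\subset V\setminus B_l$ and $S_{r+1}$ is its innermost sphere,
then likewise $W\subset A_{r,R}$ and $\partial A_{r,R}\subset\partial W$. Hence
\[
h(V\setminus B_l)=\inf_{l\le r<R}\frac{|\partial A_{r,R}|}{|A_{r,R}|},
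\]
and letting $l\to\infty$ gives the formula for $h_\infty(G)$.

Suppose finally that $|B_R|\to\infty$. For each fixed $r$,
\[
\inf_{R>r}\frac{|\partial B_R|}{|B_R|}
\le\inf_{R>r}\frac{|\partial B_R|+|\partial B_r|}{|B_R|-|B_r|}
\le\liminf_{R\to\infty}\frac{|\partial B_R|}{|B_R|}.
\]
The middle term is $\inf_{R>r}|\partial A_{r,R}|/|A_{r,R}|$. Letting
$r\to\infty$ completes the proof.
\end{proof}

\end{document}
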